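# Diophantine sets of tuples in free associative algebras and free Lie algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the projections of varieties over a free associative algebra of finite rank at least two, over an arbitrary field. They are exactly the effective countable unions of images of affine varieties over the ground field. Over a finite field these are the recursively enumerable sets, and each of them is the injective projection of a variety. A single non-linear equation suffices. All the top homogeneous parts of all the solutions can be made powers of one generator, so the Makanin-Razborov diagram of these parts does not restrict the set that is represented.

Over a free Lie algebra the same characterization of projections holds for subsets of any proper finitely generated graded subalgebra. In particular, even linear systems over the free Lie algebra of rank two are undecidable.

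---

Equations over free groups and free semigroups have a well developed theory. Makanin [Ma1], [Ma2] proved that their solvability is decidable. Razborov [Ra] and Sela [Se1] organized the solutions over a free group into a finite diagram. Ciobanu, Diekert and Elder [CDE], building on the work of Jeż [Je], proved that the solution sets are EDT0L languages.

In [Se3] Sela proposes to carry this structure theory to free associative algebras and free Lie algebras. He attaches a Makanin-Razborov diagram to the top homogeneous parts of the points of a variety, and shows that it can be chosen canonically when it is single ended. He announces that in this case the diagram yields a description of the variety. This raises the question of which sets such a description has to cover.

Some undecidability results are known. Roman'kov [Ro] treated free rings. Kharlampovich and Myasnikov proved that solvability of equations is undecidable over free associative algebras [KM1], and over free Lie algebras of rank at least three [KM3]. They also interpreted arithmetic in free associative algebras by first order formulas [KM2]. Daniyarova and Remeslennikov showed that affine varieties over the ground field occur as varieties of bounded degree over a free Lie algebra ([Da-Re]; see also [Ka]). These results do not determine which sets are projections of varieties.

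Over the integers that question is answered by the theorem of Davis, Putnam, Robinson and Matiyasevich [Mat]: the projections are the recursively enumerable sets. Matiyasevich further asked whether the auxiliary unknowns can be made unique. The theorem was extended to $\mathbb Z[t]$ by Denef [Den], and to polynomial rings in one variable over finite fields by Demeyer [Dem].

In this paper we answer the question for free associative algebras over every field. We call a set *listable* if it is an effective countable union of polynomial images of affine varieties over the ground field. Bounding the degrees of the unknowns shows that every projection of a variety is listable. Our main theorem (theorem 2.2) is the converse. It holds with unique auxiliary unknowns, and its proof uses no number theory.

In the first section we study linear equations. Multiplication on the left and on the right gives access to the two ends of a word, so a linear system can run a queue machine on all the monomials of a polynomial at once. It follows that every computable linear map from $k[a]$ to the free algebra is defined by a linear system. In the second section we add one quadratic equation, which forms all the pairwise products of the coefficients of a polynomial, and deduce the main theorem.

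In the third section we show that the representing variety can be chosen so that all its top homogeneous parts are powers of one generator. Hence every infinite recursively enumerable set over a finite field occurs with one and the same single ended resolution of the top parts.

In the last section we interpret the linear systems of the first section in a free Lie algebra. We obtain the same characterization for subsets of a proper finitely generated graded subalgebra. We also obtain undecidability in rank two, a case that to our knowledge was left open by [KM3]. The Lie theorem is weaker than the associative one in two respects: we do not prove it for arbitrary subsets of the ambient algebra, and the auxiliary unknowns are not unique.

## §1. Linear systems over a free associative algebra and computable linear maps

Let $k$ be a field, let $A=k\langle a_1,\ldots,a_d\rangle$ with $2\le d<\infty$, and put $a=a_1$, $b=a_2$. A *variety* is the set of solutions in $A^m$ of a finite system of polynomial equations with coefficients in $A$. A set is *Diophantine* if it is the image of a variety under the projection to some of the coordinates.

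An equation is *linear* if it has the form $\sum_l u_l\,y_{j_l}\,v_l=w$, with $u_l,v_l,w\in A$. A set is *linearly Diophantine* if it is such a projection for a system of linear equations.

Since $k$ is arbitrary, we have to say what it means to compute elements of $A$.

**Definition 1.1.** A sequence $(v_i)_{i\ge0}$ in $A$ is *effective* if there are finitely many scalars $c_1,\ldots,c_s\in k$, and an algorithm that on input $i$ writes $v_i$ as a finite sum of *terms*. A term is a product of some of the $c_j$, possibly with repetitions, and a word in $a_1,\ldots,a_d$. We always include $-1$ among the $c_j$.

Effective sequences of tuples, and of finite lists of polynomials in commuting variables, are defined in the same way. A $k$-linear map $\Lambda:k[a]\to A$ is *effective* if the sequence $\Lambda(a^i)$ is effective.

Our aim is to define the graph of an effective map by a linear system. We use the familiar device of adding up the configurations of a computation, so that one step of the computation becomes a shift. We first describe the systems that will occur.

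Let $\Sigma$ be a finite set of words of the form $b^ja$, which contains $a$ and a distinguished element $\#\ne a$. We call its elements *symbols*. No symbol is a prefix of another. Hence, for any elements $y_\sigma\in A$, the polynomials $\sigma y_\sigma$ $(\sigma\in\Sigma)$ have pairwise disjoint supports.

A *table* consists of a finite set of states $Q$, an initial state $q_0\in Q$, and elements
$$\omega(p,\sigma,q)\in A,\qquad p\in Q,\quad \sigma\in\Sigma,\quad q\in Q\cup\{\infty\},$$
each of which is a scalar multiple of a word. A *configuration* is a pair consisting of an element of $Q\cup\{\infty\}$ and a scalar multiple of a word. If $p\in Q$, the successors of the configuration $(p,\sigma u)$ are the configurations $(q,\,u\,\omega(p,\sigma,q))$, one for each $q$ with $\omega(p,\sigma,q)\ne0$. Configurations with state $\infty$ have no successors.

We say that the table *computes $v$ from $a^i$* if:

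1. the tree of descendants of $(q_0,a^i\#)$ is finite;
2. at every node of this tree whose state is in $Q$, the word begins with a symbol;
3. the second components of the nodes with state $\infty$ add up to $v$.

The table is *monotone* if $Q$ is a disjoint union $Q^+\cup Q^-$ such that, whenever $\omega(p,\sigma,q)\ne0$:

* if $p\in Q^+$, then $\omega(p,\sigma,q)$ is strictly longer than $\sigma$;
* if $p\in Q^-$, then $\omega(p,\sigma,q)$ is strictly shorter than $\sigma$, and $q\notin Q^+$.

Lengths are always measured in the letters $a_1,\ldots,a_d$.

With a table we associate a linear system in the unknowns $P$, $x$ and $y_{p,\sigma}$. Here $\epsilon_{q_0}=1$, and $\epsilon_q=0$ for the other states.
$$
\begin{aligned}
aP&=Pa,\\
\sum_{\sigma}\sigma\,y_{q,\sigma}&=\epsilon_q\,P\,\#+\sum_{p,\sigma}y_{p,\sigma}\,\omega(p,\sigma,q)\qquad(q\in Q),\\
x&=\sum_{p,\sigma}y_{p,\sigma}\,\omega(p,\sigma,\infty).
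\end{aligned}
\tag{1}
$$
The first equation says that $P\in k[a]$.

**Lemma 1.2.** *Suppose that a monotone table computes $v_i$ from $a^i$ for every $i$. Then for each $P=\sum\lambda_ia^i$ the system (1) has exactly one solution, and in this solution $x=\sum\lambda_iv_i$. When $P=a^i$, every word that occurs in some $y_{p,\sigma}$ is a proper suffix of the word at a node of the tree of descendants of $(q_0,a^i\#)$.*

*Proof.* By linearity, it is enough to prove existence for $P=a^i$. Let $y_{p,\sigma}$ be the sum of the elements $u$, taken over all the nodes $(p,\sigma u)$ of the tree. The left side of the equation for $q$ is then the sum of the nodes with state $q$. The right side is the same sum, since every node is either the root or a successor of exactly one node. The last equation gives $x=v_i$. This proves existence, and also the last assertion once uniqueness is known.

For uniqueness, let $P=0$. The equations for the states in $Q^+$ involve only the unknowns $y_{p,\sigma}$ with $p\in Q^+$. If these are not all zero, choose a shortest word among those that occur in the products $\sigma y_{q,\sigma}$ with $q\in Q^+$. By the disjointness of supports, it occurs on the left side of the equation for the corresponding $q$. All the words on the right side are strictly longer, a contradiction.

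Hence these unknowns vanish. If the remaining ones are not all zero, choose a longest word among those that occur in the products $\sigma y_{q,\sigma}$ with $q\in Q^-$. It occurs on the left side of the corresponding equation, and all the words on the right side are strictly shorter. Thus every $y_{p,\sigma}$ is zero, and so is $x$. $\square$

To construct tables we use queue machines. Such a machine has a finite alphabet $\Sigma_1$, a finite set of states $Q_1$ containing an initial state $q_0$, and a halting state $h\notin Q_1$. For each pair $(p,\sigma)\in Q_1\times\Sigma_1$ it has one instruction $(q,w)$, with $q\in Q_1\cup\{h\}$ and $w\in\Sigma_1^*$. The instruction takes $(p,\sigma u)$ to $(q,uw)$.

We need the classical fact that queue machines simulate Turing machines ([Po], [Sh-St]), in the following form. Let $\varphi$ be a computable function from $\mathbb N$ to the words over a finite alphabet. Then there is a queue machine, whose alphabet contains that alphabet and two further letters $\sigma_0$ and $\#$, that takes $(q_0,\sigma_0^i\#)$ to $(h,\varphi(i)\#)$ for every $i$, without ever emptying its queue. Indeed, one keeps the tape in the queue, with the position of the head marked and with $\#$ at its end. One pass through the queue performs one step of the Turing machine.

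We turn such a machine into the first part of a table. Add two new letters $\ast$ and $\diamond$ to its alphabet. Identify the resulting alphabet with a set $\Sigma$ of distinct words $b^ja$, in such a way that $\sigma_0=a$. Let $e$ be the greatest length of a symbol, and let $r$ be a new state. For $p\in Q_1$ and $\sigma\in\Sigma_1$ put:
$$
\begin{aligned}
\omega(p,\sigma,q)&=\ast^{e+1}\,w&&\text{if the instruction for $(p,\sigma)$ is $(q,w)$, with $q\ne h$},\\
\omega(p,\sigma,r)&=\ast^{e+1}\,w\,\diamond&&\text{if the instruction for $(p,\sigma)$ is $(h,w)$},\\
\omega(p,\ast,p)&=\ast\ast .
\end{aligned}
\tag{2}
$$
All the entries that we do not list are zero.

Each entry in (2) is longer than the symbol that it consumes. Up to the last instruction, deleting the symbols $\ast$ gives the computation of the original machine. That computation cannot stall, because the finitely many symbols $\ast$ at the front of the queue are moved to the rear in finitely many steps. Therefore $(q_0,a^i\#)$ has a single path of descendants until it reaches a configuration
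$$(r,\ u_i\,\diamond),\tag{3}$$
where $u_i$ is a string of symbols that becomes $\varphi(i)\#$ when the symbols $\ast$ are deleted.

**Theorem 1.3.** *Let $\Lambda:k[a]\to A$ be an effective linear map. There is a finite linear system over $A$, in unknowns $P$, $x$ and a tuple $y$, whose solution set projects bijectively onto the graph $\{(P,\Lambda(P)):P\in k[a]\}$.*

*Proof.* Let $\varphi(i)$ be the list of the terms of $\Lambda(a^i)$. We write it with letters $\hat c_j$ for the scalars, letters $\hat a_l$ for the generators, and a letter $+$ in front of every term. Take a queue machine for $\varphi$, and the entries (2).

We add two more states $r'$ and $r''$. In state $r$ the table looks for a term, in state $r'$ it copies that term, and in state $r''$ it discards the rest of the list. The entries are:

* $\omega(r,\sigma,r)=1$ for $\sigma\ne\diamond$, and $\omega(r,+,r')=1$;
* $\omega(r',\hat c_j,r')=c_j$, $\ \omega(r',\hat a_l,r')=a_l$, and $\omega(r',\ast,r')=\omega(r',\#,r')=1$;
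* $\omega(r',+,r'')=1$ and $\omega(r',\diamond,\infty)=1$;
* $\omega(r'',\sigma,r'')=1$ for $\sigma\ne\diamond$, and $\omega(r'',\diamond,\infty)=1$.

Starting from (3), the branch that stays in state $r$ dies when it reaches $\diamond$. One other branch leaves it at each occurrence of $+$. That branch multiplies by the scalars of the following term, and writes the word of this term behind $\diamond$. It then consumes everything up to and including $\diamond$, and ends in state $\infty$ holding exactly that term. The letters written behind $\diamond$ are never read. Thus the table computes $\Lambda(a^i)$ from $a^i$.

The only symbol of length one is $\sigma_0$, so each $\hat a_l$ has length at least two. The table is therefore monotone, with $Q^+=Q_1$ and $Q^-=\{r,r',r''\}$. The theorem follows from lemma 1.2. $\square$

From now on we write $x=\Lambda(P)$ for this linear system, with its own copy of the auxiliary unknowns. Theorem 1.3 determines the linearly Diophantine subspaces. The statement may be compared with Higman's characterization of the benign subgroups of a free group [Hi].

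**Theorem 1.4.** *A $k$-subspace of $A^n$ is linearly Diophantine if and only if it is spanned by an effective sequence.*

*Proof.* Suppose that the subspace is spanned by an effective sequence $(v_i)$. Let $\Lambda_j(a^i)$ be the $j$-th coordinate of $v_i$. The subspace is defined by the equations $x_j=\Lambda_j(P)$, $1\le j\le n$.

Conversely, suppose that a subspace is the projection of the solution set of a linear system. It contains $0$, so after a translation of the auxiliary unknowns the system has no constant terms. The scalars in the system generate a finitely generated subfield of $k$, in which arithmetic is effective. For each $D$, the solutions of degree at most $D$ are given by a finite system of scalar linear equations over that subfield. Compute a basis, clear denominators, and project. Doing this for $D=0,1,2,\ldots$ gives an effective spanning sequence. $\square$

## §2. Varieties over a free associative algebra and their projections

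The points of bounded degree in a variety over $A$ form an affine variety over $k$, whose equations can be computed from the bound. This suggests the following notion, which is modelled on the semi-decidable sets of Blum, Shub and Smale [BSS].

**Definition 2.1.** An *effective family* is a sequence $(V_i,\pi_i)_{i\ge0}$ of the following kind. The set $V_i\subset k^{m_i}$ is the zero set of a finite list of polynomials, and $\pi_i:k^{m_i}\to A^n$ is a polynomial map, that is, an $n$-tuple of polynomials in $m_i$ central variables with coefficients in $A$. We require that $m_i$ be computable, and that the lists and the maps form effective sequences.

A subset of $A^n$ is *listable* if it equals $\bigcup_i\pi_i(V_i)$ for some effective family.

For example, over every field the following relations are listable: $x\neq0$; $\deg x\le\deg y$; "$y$ is the top homogeneous part of $x$"; and the substitution relation $z=x(y_1,\ldots,y_d)$.

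**Theorem 2.2.** *Let $k$ be any field. A subset of $A^n$ is Diophantine if and only if it is listable.*

*More precisely, let $(V_i,\pi_i)$ be an effective family. There are a variety $W\subset A^{n+m}$ and a bijection*
$$W\ \longrightarrow\ \bigsqcup_i V_i,$$
*under which the projection of $W$ to the first $n$ coordinates corresponds to the maps $\pi_i$. The variety $W$ is defined by linear equations and a single equation of the form $z=PbP$.*

*Proof.* Let $S$ be the projection of a variety. Write every unknown as a polynomial of degree at most $i$ with undetermined coefficients, and expand the equations. This gives an effective family $(V_i,\pi_i)$ with $S=\bigcup\pi_i(V_i)$.

Now let an effective family be given. Introduce new variables for the monomials that occur, together with the quadratic equations that define them. This replaces each $V_i$ by a set that is in bijection with it. We may therefore assume that the equations of $V_i$ and the map $\pi_i$ have degree at most two.

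Denote the coordinates on $k^{m_i}$ by $\xi_{i,1},\ldots,\xi_{i,m_i}$, and add one more variable $\xi_{i,0}$. We call these $m_i+1$ variables the $i$-th *block*. For a polynomial $f$ of degree at most two on $k^{m_i}$, let $f^h$ be the quadratic form obtained by homogenizing $f$ with $\xi_{i,0}$. Define $\pi_i^h$ in the same way.

List all the variables, block after block, as $\eta_0,\eta_1,\ldots$. On finitely supported sequences $\eta$ of elements of $k$, impose the conditions:

(i) $\sum_i\xi_{i,0}=1$;

(ii) $\eta_\mu\eta_\nu=0$ whenever $\eta_\mu$ and $\eta_\nu$ belong to different blocks;

(iii) $f^h=0$ for every $i$ and every equation $f$ of $V_i$.

By (i), some $\xi_{i,0}$ is non-zero. By (ii), all the other blocks vanish, and then $\xi_{i,0}=1$. The conditions (iii) for the other blocks hold automatically, and those for the $i$-th block are the equations of $V_i$. So the solutions $\eta$ are in bijection with $\bigsqcup V_i$. On them the given map to $A^n$ is
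$$\sum_i\pi_i^h=\sum_{\mu,\nu}\eta_\mu\eta_\nu\,\Pi_{\mu\nu},\tag{4}$$
where the coefficients $\Pi_{\mu\nu}\in A^n$ are effective in $(\mu,\nu)$.

Number the equations (ii) and (iii) computably, and write the equation with number $\rho$ as
$$\sum_{\mu,\nu}g_{\rho,\mu\nu}\,\eta_\mu\eta_\nu=0 .$$
A given product $\eta_\mu\eta_\nu$ occurs in only finitely many of them, and these can be computed. If the two variables lie in different blocks, it occurs only in its own equation (ii). If both lie in the $i$-th block, it occurs only in the equations that come from $V_i$.

Fix a computable bijection $(\mu,\nu)\mapsto\langle\mu,\nu\rangle$ from $\mathbb N^2$ to $\mathbb N$. Put $\varepsilon_\mu=1$ if $\eta_\mu$ is one of the variables $\xi_{i,0}$, and $\varepsilon_\mu=0$ otherwise. The following linear maps on $k[a]$ are effective:
$$
\Lambda_1(a^\mu)=\varepsilon_\mu,\qquad
\Lambda_2(a^{\langle\mu,\nu\rangle})=\sum_\rho g_{\rho,\mu\nu}\,a^\rho,
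$$
$$
\Theta(a^{\langle\mu,\nu\rangle})=a^\mu b\,a^\nu,\qquad
\Pi(a^{\langle\mu,\nu\rangle})=\Pi_{\mu\nu}.
$$
Using theorem 1.3, once for each coordinate in the case of $\Pi$, define $W$ by
$$
\Lambda_1(P)=1,\qquad z=PbP,\qquad \Theta(R)=z,\qquad \Lambda_2(R)=0,\qquad x=\Pi(R).
\tag{5}
$$
These equations include the conditions $P,R\in k[a]$.

Write $P=\sum\eta_\mu a^\mu$. The words $a^\mu ba^\nu$ are distinct, so the second and third equations have the unique solution
$$R=\sum_{\mu,\nu}\eta_\mu\eta_\nu\,a^{\langle\mu,\nu\rangle}.$$
The first equation is (i), the fourth is (ii) together with (iii), and the fifth says that $x$ is given by (4). By theorem 1.3, all the auxiliary unknowns are determined by $P$ and $R$. Hence $W$ is in bijection with the set of solutions $\eta$, as required. $\square$

If $k$ is finitely generated, and in particular if $k$ is finite, then $A$ is a computable ring. Theorem 2.2 then takes the form of the classical theorem over $\mathbb Z$, with unique auxiliary unknowns.

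**Corollary 2.3.** *Let $k$ be a finitely generated field, and let $S\subset A^n$. The following are equivalent:*

1. *$S$ is Diophantine;*
2. *$S$ is recursively enumerable;*
3. *$S$ is the image of a variety under a coordinate projection that is injective on that variety.*

*Moreover, for every $m\ge1$, the set $S$ is definable by a $\Sigma_m$ formula with coefficients in $A$ if and only if it belongs to the class $\Sigma^0_m$ of the arithmetical hierarchy.*

*Proof.* The implications (3)$\Rightarrow$(1)$\Rightarrow$(2) are clear.

Assume (2), and run an enumeration of $S$ that omits repetitions. If no element appears at step $i$, let $V_i$ be empty. Otherwise write the element as $\beta^{-1}v$, where $\beta\neq0$ and the coefficients of $v$ lie in the ring generated by a fixed finite generating set of $k$. Put $V_i=\{\xi\in k:\beta\xi=1\}$ and $\pi_i(\xi)=\xi v$. Then $\bigsqcup V_i\to S$ is a bijection, and theorem 2.2 gives (3).

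Quantifier free formulas define recursive sets, so $\Sigma_m$ formulas define $\Sigma^0_m$ sets. Conversely, identify $A$ computably with $\mathbb N$. A $\Sigma^0_m$ set is obtained by applying $m-1$ alternating quantifiers to a recursively enumerable relation if $m$ is odd, and to the complement of such a relation if $m$ is even. By (2)$\Rightarrow$(1), that relation is defined by an existential formula. $\square$

Thus the quantifier hierarchy over $A$ is strict at every level. Over a free group, by contrast, every definable set is a Boolean combination of $\forall\exists$ sets [Se2].

Undecidability already occurs for linear systems, over every field.

**Corollary 2.4.** *There is a linear system $\Phi(x,y)$ over $A$, with scalars in the prime field, that has the following properties. For each $j$, the system $\Phi(a^j,y)$ has at most one solution. It is undecidable whether it has one. The degree of the solution is not bounded by any computable function of $j$.*

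*Proof.* Let $i\mapsto j(i)$ be an injective computable enumeration of a non-recursive set. Apply theorem 1.3 to the injective map $\Lambda(a^i)=a^{j(i)}$. The system $a^j=\Lambda(P)$ is solvable exactly when $j$ belongs to that set, and then its solution is unique. A computable bound on the degree would reduce solvability to linear algebra over the prime field. $\square$

## §3. Top homogeneous parts and their Makanin-Razborov diagram

The diagram that is attached in [Se3] to a variety over $A$ is constructed from the set of top homogeneous parts of its points. We now show that this set can be made as simple as possible, whatever listable set the variety represents.

The natural attempt is to add a large power of $a$ to every unknown. That power has to be defined by equations, and these bring new unknowns, which it must also dominate. The difficulty is resolved by a table that lengthens its word at every step, since the output of such a table is longer than everything in its own computation.

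**Theorem 3.1.** *Let $(V_i,\pi_i)$ be an effective family, with $\pi_i$ taking values in $A^n$. There are a variety $W'\subset A^m$, with $m>n$, and a bijection $W'\to\bigsqcup_iV_i$ such that:*

1. *the maps $\pi_i$ correspond to the map $w\mapsto(w_1-w_m,\ldots,w_n-w_m)$;*
2. *if $w\in W'$ corresponds to a point of $V_i$, then every coordinate of $w$ has top homogeneous part $a^{N(i)}$, where $N(i)>i$ depends only on $i$.*

*Proof.* Start with the system (5). Add an unknown $P'$ and the linear system $P'=\Lambda_0(P)$, where $\Lambda_0(a^\mu)=a^i$ if $\eta_\mu$ is the variable $\xi_{i,0}$, and $\Lambda_0(a^\mu)=0$ otherwise. At a solution that corresponds to a point of $V_i$ we have $P'=a^i$.

At such a solution, $P$ and $R$ are supported on finite sets of monomials that can be computed from $i$. By lemma 1.2, the other unknowns are linear combinations of suffixes of the words in the finite trees that start at these monomials. Running the tables therefore gives a computable number $\tau(i)\ge i$ that bounds the degrees of all the unknowns introduced so far.

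Take a queue machine that on input $i$ prints $\tau(i)$ copies of one letter, and form the entries (2). This time complete the table with the single state $r$, and the entries
$$\omega(r,\sigma,r)=a^{e+1}\quad(\sigma\ne\diamond),\qquad\omega(r,\diamond,\infty)=a^{e+1}.$$
The table is monotone with $Q^-=\emptyset$.

The descendants of $(q_0,a^i\#)$ form a single path. After the configuration (3), every symbol up to and including $\diamond$ is replaced by $a^{e+1}$. So the path ends in $(\infty,a^{N(i)})$, with $N(i)>\tau(i)$. The length increases at every step, so all the earlier words on the path are shorter than $N(i)$.

Add the system (1) for this table, with input $P'$ and a new output $z'$. By lemma 1.2, every solution of the earlier equations extends uniquely. In the extension $z'=a^{N(i)}$, and all the other unknowns, old and new, have degree less than $N(i)$.

Place $z'$ last, and replace every other coordinate $y$ by $y+z'$. This is an invertible linear change of coordinates, and it takes the solution set to the required variety $W'$. $\square$

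Let $k$ be finite, as in section 4 of [Se3], and let $S\subset A^n$ be an infinite recursively enumerable set. Apply theorem 3.1 to the family from the proof of corollary 2.3. We get a variety that is mapped bijectively onto $S$ by a linear map, and whose top homogeneous parts form an infinite set of tuples $(a^N,\ldots,a^N)$.

Every infinite set of such tuples converges to the same limit group, the extension of the centralizer of $a$. Its resolution has one abelian vertex group and no free decomposition. So the diagram is single ended, and apart from the number of coordinates it does not depend on $S$. Any description of general varieties in terms of this diagram must therefore carry enough additional data to specify an arbitrary recursively enumerable set.

The forthcoming work of Atkarskaya and Sela that is announced in [Se3] refers in its title to monomial varieties. Our systems are not monomial, and we make no claim about that class.

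## §4. Diophantine sets in a free Lie algebra

Let $L$ be the free Lie algebra over $k$ on $a_1,\ldots,a_d$, where $2\le d<\infty$. We regard it as a graded subspace of $A$. Varieties and Diophantine sets over $L$ are defined by Lie equations with coefficients in $L$. An equation is *linear* if it has the form $\sum_j u_j\cdot y_j=w$, where $w\in L$ and the elements $u_j\in A$ act by the adjoint action. A subset of $L^n$ is *listable* if it is listable in $A^n$.

Let $H$ be a proper subalgebra of $L$ that is generated by finitely many homogeneous elements. For example, $H$ may be generated by $d-1$ of the generators of $L$. Even for $d=2$, it may be free of any finite rank.

The adjoint action gives access to only one end of a word, whereas a queue needs both. We obtain the other end from a linear equation that reverses words. For this we need some free generators outside $H$.

We use the following standard facts (see [Reu]):

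* A graded subalgebra $L'$ of $L$ is freely generated by any homogeneous set that maps bijectively onto a basis of $L'/[L',L']$ (Shirshov, Witt).
* The centralizer of a non-zero element of $L$ is one-dimensional.
* In the free Lie algebra on $B\cup\{t\}$, the elements $w\cdot t$, with $w$ a word in $B$, freely generate the ideal of $t$ (Lazard). In particular they are a basis for the component of degree one in $t$.

**Lemma 4.1.** *There is a linearly Diophantine subalgebra $L'\subset L$ that has an infinite homogeneous free generating set $Z$, such that a finite subset of $Z$ generates $H$.*

*Proof.* Choose $N\ge2$ greater than the degrees of the generators of $H$, and put $L'=H+L_{\ge N}$. This is a graded subalgebra.

The ideal $L_{\ge N}$ is the sum of the subspaces $w\cdot L$, over the finitely many words $w$ of length $N-1$. The subalgebra $L'$ is the sum of this ideal and finitely many lines $kh$, and each line is defined by the equation $[h,y]=0$. So $L'$ is linearly Diophantine.

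Let $Z$ be a homogeneous free generating set of $L'$. Since $L'$ and $H$ agree in degrees less than $N$, the elements of $Z$ of these degrees generate $H$.

Put $r_m=\dim L_m/L'_m$. Comparing the Hilbert series of the two enveloping algebras, by the Poincaré-Birkhoff-Witt theorem, gives
$$1-\sum_{z\in Z}T^{\deg z}=(1-dT)\prod_{m<N}(1-T^m)^{-r_m}.$$
We have $r_1\ge1$, because $H$ is graded and proper. The right side therefore has a pole at $T=1$, and $Z$ is infinite. $\square$

From now on all the unknowns are restricted to $L'$, which by lemma 4.1 only adds linear equations. For $Y\subset Z$, let $L(Y)$ be the subalgebra generated by $Y$. For finite $Y$ put
$$\mathfrak a_Y=\sum_{z\in Y}[z,L'].$$
This subspace is linearly Diophantine. It contains $[y,y']$ for all $y\in L(Y)$ and $y'\in L'$, because $y$ is an associative polynomial in $Y$ without constant term.

Equations of the type in the next lemma were studied by Remeslennikov and Stöhr [Re-St] and by Altassan and Stöhr [Al-St], and are also used in [KM3]. We include the short proof of what we need.

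**Lemma 4.2.** *Let $Y$ be a finite subset of $Z$.*

1. *If $y_z\in L'$ and $\sum_{z\in Y}[z,y_z]=0$, then all the $y_z$ belong to $L(Y)$.*
2. *The subalgebra $L(Y)$ is linearly Diophantine.*

*Proof.* We work in $k\langle Z\rangle$. Write $y_z=y_z^0+y_z^1$, where $y_z^0\in L(Y)$ is obtained by sending the generators outside $Y$ to zero. Every word in $y_z^1$ contains a letter outside $Y$, and
$$\sum_{z\in Y}\,(z\,y^1_z-y^1_z\,z)=0 .$$

Suppose that some $y_z^1$ is non-zero. Among all the words that occur in these elements, choose one, $w$, whose maximal prefix in the letters $Y$ has the greatest length $\ell$. Say that it occurs in $y_z^1$. The word $zw$ occurs in $zy_z^1$, and it does not occur in $z'y^1_{z'}$ for $z'\ne z$. It occurs in no $y^1_{z'}z'$, since the words there have no prefix of length $\ell+1$ in the letters $Y$. So it does not cancel, a contradiction. This proves (1).

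For (2), choose distinct $f,f'\in Z\setminus Y$. If $y\in L(Y)$, then $[f,y]$ and $[f',y]$ lie in $\mathfrak a_Y$. Conversely, by (1) these two conditions imply that
$$y\in L(Y\cup\{f\})\cap L(Y\cup\{f'\})=L(Y).\qquad\square$$

Fix a finite set $B\subset Z$, with at least two elements, such that $H\subset L(B)$. Fix also two distinct elements $t,t'\in Z\setminus B$. Let $U=k\langle B\rangle$, which acts on $L'$ by the adjoint action. Let $u\mapsto\bar u$ be the anti-automorphism of $U$ that sends each element of $B$ to its negative.

We say that $y\in L'$ *represents* $u\in U$ if $y-u\cdot t\in L(B)$. An element represents at most one $u$. Consider the following relation between $y$ and $y'$, which is linearly Diophantine by lemma 4.2:
$$
\mathcal R(y,y'):\qquad y\in L(B\cup\{t\}),\quad y'\in L(B\cup\{t'\}),\quad [y,t']-[t,y']\in\mathfrak a_B .
$$

**Lemma 4.3.** *The relation $\mathcal R(y,y')$ holds if and only if there is $u\in U$ such that*
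$$y-u\cdot t\in L(B)\qquad\text{and}\qquad y'-\bar u\cdot t'\in L(B).$$

*Proof.* For $g\in B$ and $v,v'\in L'$, the Jacobi identity gives $[g\cdot v,v']+[v,g\cdot v']\in\mathfrak a_B$. By induction on the length of a word,
$$[u\cdot t,\,t']\equiv[t,\,\bar u\cdot t']\pmod{\mathfrak a_B}\qquad(u\in U).\tag{6}$$
Adding elements of $L(B)$ to $y$ or to $y'$ changes $[y,t']-[t,y']$ by an element of $\mathfrak a_B$. This proves sufficiency.

Suppose that $\mathcal R(y,y')$ holds. Let $y_j$ be the component of $y$ of degree $j$ in $t$, and let $y'_j$ be the component of $y'$ of degree $j$ in $t'$. The subspace $\mathfrak a_B$ is graded by the pair of degrees in $t$ and $t'$. The element $[y_j,t']$ has degrees $(j,1)$, and $[t,y'_j]$ has degrees $(1,j)$.

For $j\ge2$ it follows that $[y_j,t']\in\mathfrak a_B$. Lemma 4.2(1) gives $y_j\in L(B\cup\{t'\})$, so $y_j=0$. In the same way $y'_j=0$ for $j\geq2$.

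Write $y_1=u\cdot t$ and $y_1'=u'\cdot t'$. The component of degrees $(1,1)$, together with (6), gives
$$[t,(\bar u-u')\cdot t']\in\mathfrak a_B.$$
By lemma 4.2(1), $(\bar u-u')\cdot t'$ lies in $L(B\cup\{t\})$, so it is zero. Hence $u'=\bar u$. Finally $y_0,y_0'\in L(B)$. $\square$

**Proposition 4.4.** *Let $X\subset L(B)^n\subset U^n$. If $X$ is linearly Diophantine over the free associative algebra $U$, then it is linearly Diophantine over $L$.*

*Proof.* We translate a linear system over $U$ by replacing each unknown with a representative of it. Each of the following is expressed by linear equations over $L$, with auxiliary unknowns:

* By lemma 4.3, $y$ represents some element of $U$ if and only if $\mathcal R(y,y')$ holds for some $y'$.
* An element represents $0$ if and only if it lies in $L(B)$.
* A constant $w\in U$ is represented by $w\cdot t$, and linear combinations of representatives represent the corresponding linear combinations.
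* If $y$ represents $u$ and $g\in B$, then $[g,y]$ represents $gu$.
* If $y$ represents $u$ and $g\in B$, then $\tilde y$ represents $ug$ if and only if $\mathcal R(y,y')$ and $\mathcal R(\tilde y,-[g,y'])$ hold for some $y'$. This follows from lemma 4.3 and the identity $\overline{ug}=-g\,\bar u$.

Every linear equation over $U$ is built from these operations. So the set of tuples that represent elements of $X$ is linearly Diophantine over $L$.

An element $x\in L(B)$, regarded as an element of $U$, is represented by $x\cdot t=[x,t]$. Thus $(x_1,\ldots,x_n)\in X$ if and only if all the $x_j$ lie in $L(B)$ and $([x_1,t],\ldots,[x_n,t])$ represents an element of $X$. $\square$

We can now transfer the main theorem.

**Theorem 4.5.** *Let $L$ be a free Lie algebra of finite rank at least two over any field. Let $H$ be a proper subalgebra generated by finitely many homogeneous elements. A subset of $H^n$ is Diophantine over $L$ if and only if it is listable. The defining system can be taken to consist of linear equations and a single equation $y_3=[y_1,y_2]$.*

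*In particular, over a finitely generated field the Diophantine subsets of $H^n$ are exactly the recursively enumerable ones.*

*Proof.* A Diophantine set is listable, by bounding the degrees of the unknowns as in theorem 2.2.

Let $S=\bigcup\pi_i(V_i)\subset H^n$ be listable. From $i$ we can compute a bound on the degrees of the values of $\pi_i$. Hence we can compute finitely many tuples $h_l$ of Lie monomials in $B$ whose span contains $\pi_i(V_i)$. Add variables $\zeta_l$ to $V_i$, together with the scalar equations that express $\pi_i(\xi)=\sum\zeta_lh_l$. Replace $\pi_i$ by $\sum\zeta_lh_l$. This changes neither $S$ nor the effectiveness of the family.

Now carry out the first part of the construction in the proof of theorem 2.2. It gives the data $\varepsilon_\mu$, $g_{\rho,\mu\nu}$ and $\Pi_{\mu\nu}$. Here the $\Pi_{\mu\nu}$ lie in $L(B)^n$, and they are effective as polynomials in $B$.

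Choose distinct $g,g'\in B$, and put $E_j=g^j\cdot g'$. These elements freely generate a Lie subalgebra. So the $E_j$ are linearly independent, and so are the brackets $[E_{2\mu},E_{2\nu+1}]$. Let $X\subset L(B)^{5+n}$ be the subspace spanned by the tuples
$$
\big(E_{2\mu},\ E_{2\mu+1},\ 0,\ \varepsilon_\mu g',\ 0,\ 0\big),\qquad
\Big(0,\ 0,\ [E_{2\mu},E_{2\nu+1}],\ 0,\ \sum_\rho g_{\rho,\mu\nu}E_\rho,\ \Pi_{\mu\nu}\Big),
$$
for all $\mu,\nu\ge0$. These tuples form an effective sequence over $U$. By theorem 1.4 and proposition 4.4, $X$ is linearly Diophantine over $L$.

We claim that $x\in S$ if and only if there are $y_1,y_2,y_3$ with
$$(y_1,y_2,y_3,g',0,x)\in X,\qquad y_3=[y_1,y_2].$$
Write an element of $X$ with coefficients $\eta_\mu$ on the tuples of the first kind, and $\theta_{\mu\nu}$ on those of the second kind. The equation $y_3=[y_1,y_2]$ says that $\theta_{\mu\nu}=\eta_\mu\eta_\nu$ for all $\mu,\nu$. The fourth coordinate then expresses condition (i), the fifth expresses (ii) and (iii), and the last $n$ coordinates say that $x$ is given by (4). This proves the claim.

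Over a finitely generated field, listable sets are recursively enumerable, and the converse was shown in the proof of corollary 2.3. $\square$

**Corollary 4.6.** *Let $L$ be a free Lie algebra of finite rank at least two over any field. There is no algorithm that decides whether a finite system of linear equations over $L$, with scalars in the prime field, has a solution.*

*Proof.* Take $H=0$. Choose $Z$ in lemma 4.1 over the prime field, and extend scalars. Let $K\subset\mathbb N$ be recursively enumerable and not recursive. By theorem 1.4 and proposition 4.4, the span of the elements $E_j$ with $j\in K$ is defined by a linear system with scalars in the prime field. Substituting $E_j$ for its free unknown gives a system that is solvable if and only if $j\in K$. $\square$

The proof of theorem 4.5 uses the generators outside $B$ in an essential way. If the elements of $B$ generated all of $L$, every commutator would lie in $\mathfrak a_B$, and the reversal equation would carry no information. We do not know whether every listable subset of $L^n$ itself is Diophantine. By theorem 4.5, every such subset is Diophantine in the free Lie algebra with one more generator.
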